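\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Roman{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{prb}[thm]{Open Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\De}{\varDelta}
\newcommand{\Ga}{\varGamma}
\newcommand{\AR}{\mathcal{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\Defn}[1]{\textbf{#1}}

\title[Anisotropy and centrally symmetric spheres]{Anisotropy, Smith theory, and the generalized lower bound theorem for centrally symmetric spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

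\begin{document}

\begin{abstract}
Stanley proved that centrally symmetric simplicial $d$-polytopes satisfy $g_k\ge\binom dk-\binom d{k-1}$. We prove this inequality for all centrally symmetric simplicial spheres, and homology spheres over $\FF_2$, whenever $d\ge 12k^3$. The proof combines anisotropy in characteristic two, for systems of parameters that respect the symmetry, with Smith theory and Katona's shadow theorem. In the whole range $k\le d/2$ we obtain a weaker lower bound, still exponential in $k$, and we show that a counterexample to Stanley's inequality must contain the boundary of a cross-polytope of dimension $d-2k+3$.
\end{abstract}

\maketitle

\section{Introduction}

The hard Lefschetz theorem for toric varieties gave Stanley two results on the $g$-numbers $g_k=h_k-h_{k-1}$ of a simplicial $d$-polytope. The first is the necessity part of the $g$-theorem \cite{St80}, which contains the inequality $g_k\ge 0$ for $k\le d/2$. The second \cite{St87} says that for a \emph{centrally symmetric} polytope the minimum is attained by the cross-polytope:
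\begin{equation}\label{eq:St}
g_k\ \ge\ \binom dk-\binom d{k-1}\qquad\text{for } 1\le k\le \tfrac d2 .
\end{equation}

The first result has been freed from convexity. Adiprasito \cite{AHL} proved a Lefschetz theorem for spheres, Papadakis and Petrotou \cite{PP} gave a proof in characteristic two based on anisotropy, and the three authors extended that method to pseudomanifolds and cycles \cite{APP}; see also Karu and Xiao \cite{KX}.

Whether \eqref{eq:St} extends to spheres has remained open; see \cite{KNNZ,Novik,NZ} for the problem and its context. The case $k=2$ is a theorem of Cruickshank, Jackson and Tanigawa \cite{CJT}. We know of no earlier proof for any $k\ge3$. The theorems of \cite{AHL,PP,APP} do not apply, for two reasons:
\begin{itemize}
\item[$\circ$] They need a generic system of parameters, on which the symmetry does not act.
\item[$\circ$] Anisotropy is a tool of characteristic two, whereas Stanley's argument splits the face ring into the two eigenspaces of the involution.
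\end{itemize}

We replace the eigenspaces by Smith theory, and run the anisotropy argument with parameters that the involution permutes. The Lefschetz property can fail for such parameters, but the failure has enough structure to be controlled. Our main result is the following.

\begin{mthm}\label{mthm:main}
Let $k\ge1$ and $d\ge 12k^3$. Every centrally symmetric $(d-1)$-dimensional homology sphere $\De$ over $\FF_2$ satisfies
\[
g_k(\De)\ \ge\ \binom dk-\binom d{k-1}.
\]
If equality holds, then $\De$ contains the $(d-k)$-skeleton of the $d$-dimensional cross-polytope.
\end{mthm}

This covers all centrally symmetric triangulations of the sphere, PL or not. For the remaining values of $k$, let $\Diamond_r$ be the boundary of the $r$-dimensional cross-polytope. A \Defn{symmetric copy} of $\Diamond_r$ in $\De$ is a copy on which the involution of $\De$ acts antipodally.

\begin{mthm}\label{mthm:all}
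Let $\De$ be a centrally symmetric $(d-1)$-dimensional homology sphere over $\FF_2$, let $1\le k\le d/2$, and let $0\le j\le k$. If $j<k$, assume that $\De$ contains no symmetric copy of $\Diamond_{d-2k+2+j}$. Then
\[
g_k(\De)\ \ge\ \sum_{i\ge0}\binom ji\binom{d+1-2j}{k-2i}.
\]
\end{mthm}

The choice $j=k$ requires no assumption, and the choice $j=0$ gives $g_k\ge\binom{d+1}k$, which is stronger than \eqref{eq:St}. When the quotient of $\De$ by the involution is a simplicial complex, the latter bound is closely related to the inequalities for manifolds that come from the socle theorem of Novik and Swartz \cite{NS}.

\begin{mcor}\label{mcor}
Let $\De$ be as in Theorem~\ref{mthm:all} and $1\le k\le d/2$. Then
\[
g_k(\De)\ \ge\ \max\left\{\binom{d+1-2k}{k},\ \binom{k}{\lfloor k/2\rfloor}\right\}.
\]
Moreover, \eqref{eq:St} holds if $\De$ contains no symmetric copy of $\Diamond_{d-2k+3}$, and it holds if $\De$ has at most $2d+2$ vertices.
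\end{mcor}

We do not prove \eqref{eq:St} in the full range $k\le d/2$. The last section isolates an inequality that would suffice.

\section{Basic notions}\label{sec:basics}

A simplicial complex $\De$ of dimension $d-1$ is a \Defn{homology sphere} over $\FF_2$ if the link of every face $\sigma$, including the empty face, has the $\FF_2$-homology of a sphere of dimension $d-1-|\sigma|$. It is \Defn{centrally symmetric} if it carries a simplicial involution $v\mapsto\bar v$ that maps no nonempty face to itself. In particular, $v\ne\bar v$ and $\{v,\bar v\}$ is not an edge. From now on, $\De$ has both properties, $1\le k\le d/2$, and
\[
D\ :=\ d-k+1 .
\]

\begin{dfn}
An \Defn{axis} is a pair $\{v,\bar v\}$, and $\Pi$ is the set of axes. A \Defn{lift} of $X\subseteq\Pi$ is a set consisting of one vertex from each axis in $X$. We call $X$ \Defn{full} if all its lifts are faces. The family of full sets of cardinality $r$ is denoted by $L_r$.
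\end{dfn}

Subsets of full sets are full, and the members of $L_r$ correspond to the symmetric copies of $\Diamond_r$ in $\De$.

Let $\KK$ be a field of characteristic two. The \Defn{face ring} $R=\KK[\De]$ is the quotient of the polynomial ring in the variables $x_v$ by the monomials $\x_\sigma=\prod_{v\in\sigma}x_v$ with $\sigma\notin\De$. The involution acts $\KK$-linearly on $R$. For an axis $a=\{v,\bar v\}$, a set $T\subseteq\Pi$ and vertices $v,w$, put
\[
s_a=s_v=x_v+x_{\bar v},\qquad \s_T=\prod_{a\in T}s_a,\qquad y_{v,w}=x_vx_w+x_{\bar v}x_{\bar w}.
\]

We use the following standard facts \cite[Chapters II and III]{St96}. Linear forms $\theta_1,\dots,\theta_d$ are a system of parameters if and only if, for each facet $F$, the $d\times d$ matrix $M_F$ of their coefficients on $F$ is invertible. They then form a regular sequence. The Artinian reduction $\AR=R/(\theta_1,\dots,\theta_d)$ is spanned by squarefree monomials, has $\dim\AR^i=h_i(\De)$, and is a Poincar\'e duality algebra with socle in degree $d$.

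\medskip
\textbf{Symmetric parameters.} Fix $0\le j\le k$. Let $\KK$ be the field of rational functions over $\FF_2$ in indeterminates $b_{i,v}$, for $1\le i\le j$ and $v$ a vertex, and $c_{i,a}$, for $2j<i\le d+1$ and $a\in\Pi$. The \Defn{system of type $j$} consists of the $d+1$ linear forms
\[
\theta_{2i-1}=\sum_v b_{i,v}x_v,\quad \theta_{2i}=\sum_v b_{i,\bar v}x_v\quad(1\le i\le j),\qquad
\theta_i=\sum_{a\in\Pi}c_{i,a}s_a\quad(2j<i\le d+1).
\]
The involution exchanges $\theta_{2i-1}$ and $\theta_{2i}$ for $i\le j$, and fixes the other forms. No face contains an axis, so the entries of each $M_F$ are distinct indeterminates, and $\theta_1,\dots,\theta_d$ is a system of parameters. Put $\ell=\theta_{d+1}$, and let $\kappa$ and $\kappa'$ be the dimensions of the kernel and the cokernel of
\[
\AR^{k-1}\ \xrightarrow{\ \cdot\ell\ }\ \AR^k .
\]
Whatever the type,
\begin{equation}\label{eq:g}
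g_k(\De)\ =\ \kappa'-\kappa .
\end{equation}
The kernel can be large. For $\De=\Diamond_d$ and $j=0$ we have $\ell=0$ in $\AR$.

\section{Examples: Bier spheres and intersecting families}

One reason that \eqref{eq:St} is delicate is that it contains the Erd\H os--Ko--Rado theorem \cite{EKR}.

Let $\mathcal F$ be a maximal intersecting family of subsets of $\{1,\dots,d+1\}$. The sets not in $\mathcal F$ form a simplicial complex that is its own Alexander dual. Its deleted join with itself is a Bier sphere of dimension $d-1$ with at most $2d+2$ vertices, and exchanging the two factors makes it centrally symmetric. If $\mathcal F$ has $\nu_k$ members of size $k$, the formula for the $g$-vector of a Bier sphere \cite{BPSZ} gives
\[
g_k\ =\ \binom{d+1}k-2\nu_k .
\]
For these spheres, \eqref{eq:St} therefore says precisely that $\nu_k\le\binom d{k-1}$. So it is not surprising that extremal set theory enters the proof of Theorem~\ref{mthm:main}.

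The same examples show that the case $j=0$ of Theorem~\ref{mthm:all} is sharp. Let $d$ be even and let $\mathcal F$ consist of the sets of size greater than $d/2$. Then $g_k=\binom{d+1}k$, and the full sets have size at most $d/2$. The hypothesis for $j=0$ thus holds for all $k\le d/4$.

\section{Smith theory and full sets}

\subsection{A Smith inequality for Koszul homology}

Stanley computes the trace of the involution on an Artinian reduction. Our substitute is the classical argument behind the Smith inequality \cite[Chapter III]{Bredon}, applied to a Koszul complex.

\begin{prp}\label{prp:smith}
For the system of type $j$,
\[
\kappa+\kappa'\ \ge\ \sum_{i\ge0}\binom ji\binom{d+1-2j}{k-2i}.
\]
\end{prp}

\begin{proof}
Let $G=\{1,\tau\}$ be the group of order two. On a finite-dimensional $\KK[G]$-module $E$, the operator $1+\tau$ has square zero. Let $t(E)$ be the dimension of its homology. Then $t(E)\le\dim E$. If $G$ permutes a basis of $E$, then $t(E)$ is the number of fixed basis elements. In a short exact sequence, the value of $t$ on each term is at most the sum of its values on the other two, by the long exact sequence in homology.

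Let $U$ have a basis $e_1,\dots,e_{d+1}$, permuted by $G$ in the same way as the $\theta_i$. The degree $k$ part of the Koszul complex of $\theta_1,\dots,\theta_{d+1}$ on $R$ is a complex of $\KK[G]$-modules
\[
C_i\ =\ {\textstyle\bigwedge^i}U\otimes R_{k-i},\qquad 0\le i\le k .
\]
Since $\theta_1,\dots,\theta_d$ is a regular sequence, $\dim H_0=\kappa'$, $\dim H_1=\kappa$, and the other homology groups vanish.

No nonzero monomial of positive degree in $R$ is fixed by $\tau$. Hence $t(C_i)=0$ for $i<k$. The number $t(C_k)$ counts the invariant $k$-subsets of the basis of $U$, which is the sum in the statement.

Write $Z_i$ and $B_i$ for cycles and boundaries, with $B_{-1}=0$. We have
\[
t(C_k)\le t(H_k)+t(B_{k-1}),\qquad
t(B_i)\le t(H_i)+t(Z_i)\le t(H_i)+t(B_{i-1})\quad (0\le i<k).
\]
Therefore $t(C_k)\le\sum_i t(H_i)\le\kappa+\kappa'$.
\end{proof}

\subsection{Full sets intersect}

\begin{lem}\label{lem:BU}
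If $X$ and $X'$ are full, then $|X\cup X'|\le d$.
\end{lem}

\begin{proof}
Replacing $X'$ by $X'\setminus X$, we may assume that the two sets are disjoint. We may also assume that both are nonempty. Let $E$ be the complement in $|\De|$ of the symmetric copy of $\Diamond_{|X|}$ given by $X$. By Alexander duality, the $\FF_2$-cohomology of $E$ vanishes above degree $q=d-1-|X|$.

The group $G$ acts freely on $E$. Let $w\in H^1(E/G;\FF_2)$ be the class of the double cover. By the Gysin sequence, multiplication by $w$ is injective on $H^i(E/G;\FF_2)$ for $i>q$. As $E/G$ is finite-dimensional, these groups vanish, and so $w^{q+1}=0$. On the other hand, $X'$ gives a real projective space of dimension $|X'|-1$ in $E/G$, on which $w^{|X'|-1}\neq0$. Hence $|X'|-1\le q$.
\end{proof}

We need two results on shadows. The \Defn{$r$-shadow} of a family $\mathcal F$ of $D$-sets is the family of $r$-sets contained in some member of $\mathcal F$.

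\begin{thm}[Katona \cite{Katona}]\label{thm:katona}
Suppose that any two members of $\mathcal F$ share at least $t\ge 1$ elements, and that $D-t\le r\le D$. Then the $r$-shadow of $\mathcal F$ has at least
$|\mathcal F|\binom{2D-t}{r}/\binom{2D-t}{D}$ members.
\end{thm}

\begin{thm}[Kruskal--Katona, in the form of Lov\'asz; see \cite{Keevash}]\label{thm:KK}
Suppose that $|\mathcal F|=\binom xD$ for a real $x\ge D$, and let $1\le r<D$. Then the $r$-shadow has at least $\binom xr$ members. Equality holds only if $\mathcal F$ consists of all $D$-subsets of an $x$-element set.
\end{thm}

By Lemma~\ref{lem:BU}, any two members of $L_D$ share at least $2D-d$ elements. Since $\binom dk/\binom dD=D/k$, Theorem~\ref{thm:katona} gives
\begin{equation}\label{eq:shadow}
|L_k|\ \ge\ \frac Dk\,|L_D| .
\end{equation}

\section{A differential identity for the degree map}

Anisotropy rests on an identity for derivatives of the degree map, found by Papadakis and Petrotou \cite{PP} and developed in \cite{APP,KX}. With generic parameters, it allows one to test an element against any prescribed monomial. We need to know which tests remain available for a system of type $j$.

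\subsection{The degree map}

We recall the localization formula of Lee and Brion \cite{Lee,Brion}; see also \cite{KX}. Let $z=(z_1,\dots,z_d)$ be new indeterminates. For a facet $F$, let $\xi_F=M_F^{-1}z$, with coordinates indexed by $F$. For a Laurent polynomial $Q$ in the $x_v$ with $v\in F$, set
\[
I_F(Q)\ =\ \frac{Q(\xi_F)}{\det M_F}.
\]
Inside $I_F$, a variable $x_v$ with $v\notin F$ is read as zero. For $f\in R$, define
\begin{equation}\label{eq:deg}
\deg(f)\ =\ \sum_F I_F\!\left(\frac f{\x_F}\right).
\end{equation}
As a function of $z$, each summand has at most simple poles, along the hyperplanes $\xi_{F,v}=0$. For the two facets that contain a given ridge, the corresponding polar parts agree, and so they cancel. Hence $\deg(f)$ is a polynomial in $z$. By homogeneity, it vanishes on $R_{d-1}$ and is constant on $R_d$. Since $\deg(\theta_if)=z_i\deg(f)$ for $i\le d$, and $\deg(\x_F)=1/\det M_F$, we obtain an isomorphism $\deg\colon\AR^d\to\KK$.

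\subsection{Differentiating a square}

For a polynomial $f$ over $\FF_2$, let $\sqrt f$ be the polynomial obtained by replacing each monomial $\x^{2\alpha}$ by $\x^\alpha$ and discarding the monomials that are not squares.

\begin{prp}\label{prp:identity}
Consider the system of type $j$. Let $P$ be a product of $j$ factors of the form $y_{v,w}$ and $d-2j$ factors of the form $s_a$. There is a composition $\partial_P$ of partial derivatives of $\KK$ such that
\[
\partial_P\deg(u^2f)\ =\ \deg\!\big(u\sqrt{fP}\,\big)^2
\]
for all $u\in R_{k-1}$ and all homogeneous polynomials $f$ over $\FF_2$ of degree $d-2k+2$.
\end{prp}

\begin{proof}
Fix a facet $F$, and let $Q$ be a Laurent polynomial over $\FF_2$. Write $\partial_i=\partial/\partial z_i$. If $m$ is the entry of $M_F$ in row $i$ and column $v$, then, in characteristic two,
\[
\frac{\partial\xi_F}{\partial m}=\xi_{F,v}\,\partial_i\xi_F,\qquad
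\frac{\partial\det M_F}{\partial m}=\det M_F\cdot\partial_i\xi_{F,v}.
\]
By the product rule, $\partial I_F(Q)/\partial m=\partial_iI_F(x_vQ)$. In terms of the indeterminates of $\KK$, this says
\[
\frac{\partial I_F(Q)}{\partial c_{i,a}}=\partial_iI_F(s_aQ)\quad(i\le d),\qquad
\frac{\partial I_F(Q)}{\partial b_{i,v}}=\partial_{2i-1}I_F(x_vQ)+\partial_{2i}I_F(x_{\bar v}Q).
\]
Since $\partial_i^2=0$, applying the second formula twice gives
\[
\frac{\partial^2I_F(Q)}{\partial b_{i,v}\,\partial b_{i,\bar w}}\ =\ \partial_{2i-1}\partial_{2i}\,I_F(y_{v,w}Q).
\]
Assign the factors $y_{v,w}$ of $P$ to the indices $1,\dots,j$, and the factors $s_a$ to the indices $2j+1,\dots,d$. Let $\partial_P$ be the composition of the corresponding derivatives. It does not depend on $F$, and
\[
\partial_PI_F(Q)\ =\ \partial_1\cdots\partial_d\,I_F(PQ)\ =\ \frac1{\det M_F}\,I_F\Big(\prod_{v\in F}\frac{\partial}{\partial x_v}\,(PQ)\Big).
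\]
The second equality holds because the derivatives $\partial/\partial x_v$ have square zero, and the permanent of $M_F^{-1}$ equals its determinant.

Now let $\x^\gamma$ be a monomial supported on $F$. The operator $\prod_{v\in F}\partial/\partial x_v$ sends $\x^\gamma/\x_F$ to $\x^\gamma/\x_F^2$ if $\x^\gamma$ is a square, and to zero otherwise. Thus, for every polynomial $p$ over $\FF_2$ that is homogeneous of degree $d$,
\[
\partial_PI_F(p/\x_F)\ =\ I_F\big(\sqrt{pP}/\x_F\big)^2 .
\]
Summing over $F$ gives $\partial_P\deg(p)=\deg(\sqrt{pP})^2$.

Finally, if $u=\sum_\beta u_\beta\x^\beta$, then $u^2=\sum_\beta u_\beta^2\x^{2\beta}$. The squares $u_\beta^2$ are constants for every derivation, and $\sqrt{\x^{2\beta}fP}=\x^\beta\sqrt{fP}$. The claim follows by additivity.
\end{proof}

\section{Proving the lower bounds}

\subsection{The kernel of the Lefschetz map}

Let $u\in\AR^{k-1}$ be nonzero with $\ell u=0$, and consider the functional
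\[
\varphi\colon R_D\longrightarrow\KK,\qquad \varphi(f)=\deg(uf).
\]
It vanishes on $\theta_iR_{D-1}$ for all $i\le d+1$. By Poincar\'e duality it is nonzero on some squarefree monomial, and it determines $u$.

\begin{dfn}
A \Defn{test} is a triple $(X,T,\sigma)$ in which $X,T\subseteq\Pi$ are disjoint, $|X|+|T|=D$, and $\sigma$ is a lift of $X$. Its \Defn{value} is $\varphi(\x_\sigma\s_T)$. The \Defn{level} of $u$ is the largest $|T|$ among the tests of nonzero value.
\end{dfn}

If $\sigma$ and $\sigma'$ differ only on the axis $a\in X$, then
\begin{equation}\label{eq:flip}
\varphi(\x_\sigma\s_T)+\varphi(\x_{\sigma'}\s_T)\ =\ \varphi(\x_{\sigma\cap\sigma'}\,\s_{T\cup\{a\}}).
\end{equation}
In other words, on the cube of lifts of a set of $D$ axes, the values of tests are the iterated differences of $\varphi$.

\begin{lem}\label{lem:full}
Suppose that $u$ has level $p$, and that $(X,T,\sigma)$ is a test of nonzero value with $|T|=p$. Then the value is independent of the lift $\sigma$, and $X$ is full.
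\end{lem}

\begin{proof}
The right side of \eqref{eq:flip} vanishes by the maximality of $p$, which gives the first claim. Hence $\x_\sigma\ne0$ in $R$ for every lift $\sigma$ of $X$.
\end{proof}

\begin{lem}\label{lem:level}
For the system of type $j$, the level of $u$ is at most $k-1-j$. In particular, $\kappa=0$ for the system of type $k$.
\end{lem}

\begin{proof}
By \eqref{eq:flip}, it suffices to show that every test $(X,T,\sigma)$ with $|T|=k-j$ has value zero. We have $|\sigma|=d-2k+1+j$. Write $\sigma=\rho\sqcup\{w_1,\dots,w_j\}$, where $|\rho|=d-2k+1\ge1$, and choose $w_0\in\rho$.

Represent $u$ by an element of $R_{k-1}$. Since $\ell u=0$ in $\AR$,
\[
\sum_{a\in\Pi}c_{d+1,a}\deg(u^2s_a\x_\rho)\ =\ 0 .
\]
The degree of a monomial does not involve the indeterminates $c_{d+1,a}$, and the coefficients of $u^2$ are squares. Differentiating with respect to $c_{d+1,a}$ therefore gives $\deg(u^2s_a\x_\rho)=0$ for each axis $a$.

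Apply Proposition~\ref{prp:identity} with
\[
f=s_{w_j}\x_\rho,\qquad P=\prod_{i=1}^jy_{w_{i-1},w_i}\ \prod_{v\in\rho\setminus\{w_0\}}s_v\ \prod_{a\in T}s_a^2 .
\]
The product $P$ has $(d-2k)+2(k-j)=d-2j$ linear factors, as required. We conclude that $\varphi(\sqrt{fP})=0$.

It remains to compute the square root. In each monomial of $fP$, every axis of $X$ occurs exactly twice, and in a square it must occur twice with the same vertex. The factor $\x_\rho$ prescribes that vertex on the axes of $\rho$. The factors $y_{w_{i-1},w_i}$ then prescribe it successively on the axes of $w_1,\dots,w_j$. Hence $\sqrt{fP}=\x_\sigma\s_T$.
\end{proof}

\subsection{All degrees}

\begin{proof}[Proof of Theorem~\ref{mthm:all}]
Use the system of type $j$, and suppose that $\kappa>0$. By Lemmas~\ref{lem:full} and~\ref{lem:level}, we have $j<k$, and there is a full set of size at least $D-(k-1-j)=d-2k+2+j$. This contradicts the hypothesis. So $\kappa=0$, and the theorem follows from \eqref{eq:g} and Proposition~\ref{prp:smith}.
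\end{proof}

\begin{rem}
Theorem~\ref{mthm:all} also holds for centrally symmetric complexes that are doubly Cohen--Macaulay over $\FF_2$. In that case the socle of $\AR$ lies in degree $d$ \cite[Section III.3]{St96}. Restricting the sum \eqref{eq:deg} to the support of a cycle $\mu\in H_{d-1}(\De;\FF_2)$ gives a functional $\deg_\mu$, and these functionals span the dual of $\AR^d$. So for $u\ne0$ we may choose $\mu$ such that $\varphi=\deg_\mu(u\,\cdot)$ is nonzero. The rest of the argument is unchanged.
\end{rem}

\subsection{Invariant parameters, level zero}

From now on we use the system of type $0$, in which all forms are invariant. There are two cases. In the first, the kernel is accounted for by full sets, and no restriction on $d$ is needed.

\begin{prp}\label{prp:zero}
Suppose that every nonzero $u\in\AR^{k-1}$ with $\ell u=0$ has level $0$. Then \eqref{eq:St} holds. If equality holds, then $L_D$ contains all $D$-subsets of some set of $d$ axes.
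\end{prp}

\begin{proof}
By Lemma~\ref{lem:full}, the functional of such an element $u$ is constant on the lifts of each set of $D$ axes, and it vanishes there unless the set is full. Hence $\kappa\le|L_D|$.

All the $\theta_i$ lie in the ideal $(s_a:a\in\Pi)$. The quotient of $R$ by this ideal is obtained by identifying $x_v$ with $x_{\bar v}$. Its relations are the squares of the variables and the products over sets that are not full. It therefore has a basis indexed by the full sets, and so $\kappa'\ge|L_k|$.

By \eqref{eq:shadow}, we get $\kappa'\ge\frac Dk\kappa$. Proposition~\ref{prp:smith} gives $\kappa+\kappa'\ge\binom{d+1}k$. Together with \eqref{eq:g}, these yield
\[
g_k(\De)\ \ge\ \max\left\{\Big(\frac Dk-1\Big)\kappa,\ \binom{d+1}k-2\kappa\right\}.
\]
The first entry increases strictly with $\kappa$, and the second decreases strictly. At $\kappa=\binom d{k-1}$, both equal $\binom dk-\binom d{k-1}$. This proves \eqref{eq:St}.

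In the case of equality, $\kappa=\binom d{k-1}=\binom dD$ and $\kappa'=\binom dk$. So $L_D$ has a subfamily with $\binom dD$ members, and its $k$-shadow has at most $|L_k|\le\binom dk$ members. Theorem~\ref{thm:KK} completes the proof.
\end{proof}

\subsection{Invariant parameters, positive level}

In the second case we use the genericity that the parameters still have. A single kernel element of positive level produces $d+2$ axes that are nearly joined to each other.

\begin{lem}\label{lem:join}
Suppose that some nonzero $u\in\AR^{k-1}$ with $\ell u=0$ has positive level. Then $k\ge2$ and $|\Pi|\ge d+2$. If moreover $d\ge4k-2$, then $\De$ contains the join of $\Diamond_{d-4k+2}$ with $8k$ isolated vertices.
\end{lem}

\begin{proof}
Let $p$ be the level of $u$. By Lemma~\ref{lem:level}, $1\le p\le k-1$. Choose a test $(X,T,\sigma)$ of nonzero value with $|T|=p$. Then $X$ is full and $|X|=D-p$.

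\textbf{Step 1. Finding axes.} Choose $a_0\in T$ and put $T'=T\setminus\{a_0\}$. For $a\in\Pi$, let $\lambda_a=\varphi(\x_\sigma\s_{T'}s_a)$. Then $\lambda_{a_0}\neq0$, and
\[
\sum_{a\in\Pi}c_{i,a}\lambda_a\ =\ \varphi(\theta_i\x_\sigma\s_{T'})\ =\ 0\qquad(1\le i\le d+1).
\]
Any set of at most $d+1$ columns of the generic matrix $(c_{i,a})$ is linearly independent. So at least $d+2$ of the $\lambda_a$ are nonzero, and $|\Pi|\ge d+2$.

Consequently we can choose a set $Y\subseteq\Pi\setminus X$ with $|X|+|Y|=d+2$, each of whose elements $a$ lies in $T'$ or has $\lambda_a\neq0$. Put $T_a=T$ if $a\in T'$, and $T_a=T'\cup\{a\}$ otherwise. In both cases, $(X,T_a,\sigma)$ is a test of nonzero value with $a\in T_a$ and $|T_a|=p$.

\textbf{Step 2. Each axis is almost joined to $X$.} We claim that for each $a\in Y$ there is a set $W_a\subseteq X$ with $|W_a|\le1$ such that $(X\setminus W_a)\cup\{a\}$ is full. Consider the function
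\[
\psi(\eta)\ =\ \varphi\big(\x_\eta\,\s_{T_a\setminus\{a\}}\big)
\]
on the lifts $\eta$ of $X\cup\{a\}$. By \eqref{eq:flip}, it is not identically zero.

Suppose that $\psi$ changes, at some lift, when the vertex on some axis $a'\in X$ is exchanged. By \eqref{eq:flip}, there is then a test of nonzero value whose first entry is $(X\setminus\{a'\})\cup\{a\}$ and whose second entry has size $p$. By Lemma~\ref{lem:full}, we may take $W_a=\{a'\}$.

Otherwise, $\psi$ depends only on the vertex chosen on $a$. Then there is a vertex $v\in a$ such that all lifts containing $v$ are faces. Their images under the involution are the remaining lifts, so we may take $W_a=\emptyset$.

\textbf{Step 3. The join.} We have $|Y|=k+1+p$. So $X\setminus\bigcup_{a\in Y}W_a$ has at least $d-2k-2p\ge d-4k+2$ elements. Choose a subset $B$ of it with exactly $d-4k+2$ elements. The set $Z=(X\cup Y)\setminus B$ has $4k$ elements, and $B\cup\{a\}$ is full for every $a\in Z$. The copy of $\Diamond_{|B|}$ given by $B$ is therefore joined in $\De$ to each of the $8k$ vertices on the axes of $Z$.
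\end{proof}

\begin{prp}\label{prp:count}
Let $k\ge2$ and $d\ge12k^3$. If $\De$ contains the join $\Ga$ of $\Diamond_{d-4k+2}$ with $8k$ isolated vertices, then \eqref{eq:St} holds with strict inequality.
\end{prp}

\begin{proof}
Put $r=4k-2$ and $n=d-r$. For this proof we use the system of type $k$. By Lemma~\ref{lem:level}, $g_k(\De)$ is the dimension of $R/(\theta_1,\dots,\theta_{d+1})$ in degree $k$. This ring surjects onto $\KK[\Ga]/(\theta_1,\dots,\theta_{d+1})$.

The complex $\Ga$ is a join of $n+1$ complexes of dimension zero. It is thus Cohen--Macaulay, with $h$-polynomial $(1+t)^n(1+(8k-1)t)$. The forms $\theta_1,\dots,\theta_{n+1}$ are a system of parameters for it, since their coefficients on any face are distinct indeterminates. Dividing by the remaining $r$ forms lowers the dimension in degree $k$ by at most $rh_{k-1}(\Ga)$. Hence
\[
g_k(\De)\ \ge\ h_k(\Ga)-rh_{k-1}(\Ga)\ =\ \binom nk+(r+3)\binom n{k-1}-r(8k-1)\binom n{k-2}.
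\]
On the other hand, sort the $k$-subsets of a $d$-set according to whether they contain none, one, or at least two of $r$ marked elements. This gives
\[
\binom dk-\binom d{k-1}\ \le\ \binom nk+(r-1)\binom n{k-1}+\binom r2\binom{d-2}{k-2}.
\]
It therefore suffices to show that
\begin{equation}\label{eq:last}
4\binom n{k-1}\ >\ r(8k-1)\binom n{k-2}+\binom r2\binom{d-2}{k-2}.
\end{equation}
We have $n-k+2=d-5k+4\ge11k^3$. It follows that
\[
\frac{\binom n{k-1}}{\binom n{k-2}}=\frac{n-k+2}{k-1}>11k^2,\qquad
\frac{\binom{d-2}{k-2}}{\binom n{k-2}}\le\Big(1+\frac{4k}{11k^3}\Big)^k<\frac54 .
\]
After division by $\binom n{k-2}$, the left side of \eqref{eq:last} exceeds $44k^2$, and the right side is at most $32k^2+\frac54\cdot8k^2=42k^2$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{mthm:main}]
Consider the system of type $0$. If the kernel of $\ell$ on $\AR^{k-1}$ contains an element of positive level, then Lemma~\ref{lem:join} and Proposition~\ref{prp:count} give strict inequality. Otherwise, Proposition~\ref{prp:zero} gives the inequality. In the case of equality it also gives $d$ axes whose $(d-k+1)$-subsets are all full. Their lifts span the $(d-k)$-skeleton of a cross-polytope.
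\end{proof}

\begin{proof}[Proof of Corollary~\ref{mcor}]
The two unconditional bounds come from the terms $i=0$ and $i=\lfloor k/2\rfloor$ in Theorem~\ref{mthm:all} with $j=k$. If there is no symmetric copy of $\Diamond_{d-2k+3}$, then the case $j=1$ gives
\[
g_k(\De)\ \ge\ \binom{d-1}k+\binom{d-1}{k-2}\ \ge\ \binom{d-1}k-\binom{d-1}{k-2}\ =\ \binom dk-\binom d{k-1}.
\]
If $\De$ has at most $2d+2$ vertices, then Lemma~\ref{lem:join} excludes kernel elements of positive level, and Proposition~\ref{prp:zero} applies.
\end{proof}

\section{Open problems}

The assumption $d\ge12k^3$ is needed only in Proposition~\ref{prp:count}, which extracts the entire bound from a single kernel element. To reach $k=d/2$, one presumably has to compare the whole kernel with the cokernel. By the proof of Proposition~\ref{prp:zero}, a positive answer to the next question would give \eqref{eq:St} in all cases.

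\begin{prb}
For the system of type $0$, is it always true that $(d-k+1)\,\kappa\le k\,\kappa'$?
\end{prb}

This inequality would be an algebraic extension of Katona's theorem. We proved it when all kernel elements have level $0$, and it is an equality for the cross-polytope.

For polytopes, equality in \eqref{eq:St} in one degree implies equality in all higher degrees \cite{NZ}. Theorem~\ref{mthm:main} gives a strong necessary condition for equality, but not a characterization.

\begin{prb}
Describe the centrally symmetric spheres that attain equality in \eqref{eq:St}.
\end{prb}

\end{document}
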